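\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\Oa}{\varOmega}
\newcommand{\Sa}{\varSigma}
\newcommand{\Ga}{\varGamma}
\newcommand{\Da}{\varDelta}
\newcommand{\GaA}{\varGamma_{\!A}}
\newcommand{\pa}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Semi-stable components with bounded short cycles]{Semi-stable components with bounded short cycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Auslander-Reiten quiver; short cycles; sectional paths; infinite radical; Grothendieck group; tilted algebras.}

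\subjclass[2020]{16G10, 16G60, 16G70}

\begin{abstract}
Liu and Xu proved that an infinite semi-stable component of the Auslander-Reiten quiver of an artin algebra, if its short cycles are of bounded depth, has a finite section which is a slice of a tilted quotient algebra. We give a direct proof. It uses neither the structure theory of components with oriented cycles nor any earlier finiteness theorem for DTr-orbits. The main step is a vanishing lemma for maps into an infinite sectional path, which holds because the Grothendieck group is noetherian. As an application, we recover the characterization of representation-finite algebras by bounded short cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an artin algebra with Auslander-Reiten quiver $\GaA$ and translation $\tau={\rm DTr}$. Restrictions on the cycles of maps between indecomposable $A$-modules tend to force finiteness. If there is no cycle, then $A$ is representation-finite by a theorem of Ringel; see \cite[(2.4)]{Rin}. Happel and Liu reached the same conclusion when only the short cycles, those of length at most two, are excluded; see \cite{HL}. Reiten, Skowro\'nski and Smal\o{} related short cycles to short chains in \cite{RSS}, and Liu showed that a component of $\GaA$ without short cycles has finitely many $\tau$-orbits; see \cite[(2.6)]{Liu4}.

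Liu and Xu allowed short cycles, provided that their depths are bounded. Their main theorem \cite[(3.4)]{LX} concerns an infinite left stable component with this property. It provides a finite section $\Da$ which is a slice of the tilted algebra $B=A/\ann(\Da)$, and whose predecessors in $\GaA$ form a predecessor-closed subquiver of $\Ga_B$. Their proof, the only one known to us, draws on several substantial results. Oriented cycles are ruled out by the Happel-Preiser-Ringel theorem \cite{HPR}, the description of non-periodic left stable components with oriented cycles \cite{Liu0}, and the Igusa-Todorov theorem \cite{IgT}. The section is taken from \cite{Liu1}, and for its finiteness the reader is sent to the proofs of \cite[(2.2)--(2.4)]{Liu4}. Two more arguments, both depending on this finiteness, give $\Hom_A(\Da,\tau\Da)=0$, so that the criterion for tilted quotients in \cite{Liu5} applies.

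The aim of this note is to prove the same theorem without these results; see (\ref{main}). Oriented cycles are excluded by shortening and reversing paths, with no knowledge of the shape of the component; see (\ref{acyclic}). The new ingredient is a lemma on maps into an infinite sectional path; see (\ref{key}). It makes the infinite radical vanish where needed \emph{before} the section is known to be finite. The finiteness of $\Da$ and the equality $\Hom_A(\Da,\tau\Da)=0$ then come out together; see (\ref{rigid}). All that we quote for the theorem are the basic facts of Auslander-Reiten theory and tilting theory listed in Section~1. At the end, we deduce the criterion of Liu and Xu for finite representation type; see (\ref{finite}).

Several auxiliary arguments are borrowed, and they are credited where they occur. We know the contents of \cite{Liu4} through \cite{LX}, and have not compared our lemmas with the proofs in \cite{Liu4}.

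\section{Preliminaries}

This section sets up the language, which follows \cite{LX}, and states the standard facts to be used. Our general reference is \cite{ARS}.

\subsection*{\sc Auslander-Reiten quiver}
The algebra $A$ is an artin algebra over a commutative artinian ring $R$, and $\mmod A$ is the category of finitely generated left $A$-modules. The quiver $\GaA$ is locally finite, and $\tau$ is injective on its non-projective vertices. We identify a set of vertices with the full subquiver it generates. The notation $X\pa Y$ means a path in $\GaA$, possibly trivial; if there is one, then $X$ is a \emph{predecessor} of $Y$, and $Y$ a \emph{successor} of $X$. A path is \emph{sectional} if it has no subpath of the form $\tau Z\to Y\to Z$.

A vertex $X$ is \emph{left stable} if $\tau^iX\ne0$ for all $i\ge0$. The left stable vertices generate a subquiver whose connected components are the \emph{left stable components} of $\GaA$. \emph{Right stable components} are defined dually, and those of either kind are \emph{semi-stable}. A \emph{section} of such a component $\Ga$ is a connected acyclic full subquiver which is convex in $\Ga$ and meets each $\tau$-orbit of $\Ga$ exactly once.

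\subsection*{\sc Module category}
Write $\rad$ for the Jacobson radical of $\mmod A$, and $\rad^\infty$ for the intersection of its powers. The \emph{depth} of a map $f$ is the supremum of the $m$ with $f\in\rad^m$. A \emph{short cycle} in a subquiver $\Ga$ of $\GaA$ is a non-zero radical map $X\to X$, or a pair of non-zero radical maps $X\to Y\to X$, with $X,Y\in\Ga$. If the depths of all the maps occurring in this way have a finite upper bound, then $\Ga$ has \emph{bounded short cycles}. The following facts hold for $X,Y\in\GaA$.

\begin{enumerate}[(F1)]
\item A composite of irreducible maps along a sectional path $X\pa Y$ of length $m$ is a non-zero element of $\rad^m(X,Y)$; see \cite{BaS} or \cite[(VII.2.4)]{ARS}.

\item If some map $X\to Y$ has finite depth $m$, then there is a path $X\pa Y$ of length $m$; see \cite[(V.7)]{ARS}.

\item If $\rad^\infty(X,Y)\ne0$, then $\rad^\infty(X,Y')\ne0$ for some arrow $Y'\to Y$. Indeed, if $g:E\to Y$ is minimal right almost split, then $\rad^{m+1}(X,Y)=g\rad^m(X,E)$, and $\rad^m(X,E)=\rad^\infty(X,E)$ for large $m$.

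\item Let $\ell$ denote the length over $R$, and for $M\in\mmod A$, put
$$\chi(X,M)=\ell\Hom_A(X,M)-\ell\Hom_A(M,\tau X).$$
If $P_1\to P_0\to X\to0$ is a minimal projective presentation, then $\chi(X,M)=\ell\Hom_A(P_0,M)-\ell\Hom_A(P_1,M)$; see \cite[(1.4)]{AR}. Hence $\chi(X,-)$ is a linear form on the Grothendieck group $K_0(A)$ of $\mmod A$, which is free abelian of finite rank.
\end{enumerate}

\subsection*{\sc Tilting modules}
Let $B$ be an artin algebra with standard duality $D$. It is \emph{tilted} if it is the endomorphism algebra of a tilting module over a hereditary artin algebra. Slices are understood in Ringel's sense, as in \cite{LX}; they enter our proof of the theorem only through (T2).

\begin{enumerate}[(T1)]
\item Let $T$ be a faithful $B$-module with $\Hom_B(T,\tau_BT)=0$. As $T$ generates $DB$, we have $\Hom_B(DB,\tau_BT)=0$. Thus $T$ has projective dimension at most one, and $\Ext^1_B(T,-)\cong D\Hom_B(-,\tau_BT)$; see \cite[(2.4)]{Rin}. By Bongartz's Lemma \cite[(2.1)]{Bon}, there is an exact sequence $0\to B\to U\to T'\to0$ such that $T'\in\add T$ and $T\oplus U$ is a tilting module.

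\item If the direct sum of the modules in a full subquiver $\Da$ of $\Ga_B$ is a tilting module with hereditary endomorphism algebra, then $B$ is tilted and $\Da$ is a slice; see \cite[(4.2)]{Rin}, and \cite[Section 1]{Liu5} for artin algebras.
\end{enumerate}

\section{Left stable components}

In this section, $\Ga$ is an infinite left stable component of $\GaA$. We show that bounded short cycles make $\Ga$ acyclic, and we construct a section. An arrow $X\to Y$ in $\Ga$ gives arrows $\tau X\to\tau Y\to X$ between left stable modules. Since every vertex of $\Ga$ has a neighbour in $\Ga$, it follows that $\tau\Ga\subseteq\Ga$, and that $\Ga$ has a path $\tau X\pa X$ of length two for each $X\in\Ga$. Moreover, $\tau$ carries paths in $\Ga$ to paths, and sectional paths to sectional paths. We begin with three familiar manipulations.

\begin{Lemma}\label{paths}
The following hold in $\Ga$, for any $X,Y\in\Ga$.
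\begin{enumerate}[$(1)$]
\item For all large $a$, there is a non-trivial path $\tau^aX\pa Y$.
\item For some $b,c\ge0$, there is a sectional path $\tau^bX\pa\tau^cY$.
\item A sectional path $X\pa Y$ of length $m$ yields a sectional path $\tau^mY\pa X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Follow a walk from $X$ to $Y$. A path $\tau^aX\pa Z$ extends along an arrow $Z\to Z'$, while for an arrow $Z'\to Z$ it gives $\tau^{a+1}X\pa\tau Z\to Z'$. So there is a path $\tau^aX\pa Y$ for some $a$, and we may prefix $\tau^{a+1}X\pa\tau^aX$ to increase $a$.

(2) Take a shortest path of the form $\tau^bX\pa\tau^cY$ with $b,c\ge0$. If it had a subpath $\tau Z\to Z'\to Z$, then its initial part $\tau^bX\pa\tau Z$, followed by the translate of its final part $Z\pa\tau^cY$, would be shorter.

(3) A path $X_0\to X_1\to\cdots\to X_m$ gives a path $\tau^mX_m\to\cdots\to\tau X_1\to X_0$. Each of the two is sectional exactly when $X_{i-1}\ne\tau X_{i+1}$ for $0<i<m$.
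\end{proof}

The next statement is \cite[(3.2)]{LX}. As there, we look for two opposite sectional paths, and the passage to a common multiple at the end comes from \cite[(2.3)]{LX}.

\begin{Prop}\label{acyclic}
If $\Ga$ has bounded short cycles, then it is acyclic.
\end{Prop}

\begin{proof}
Let $d$ be a bound for the depths, and suppose that $\Ga$ has an oriented cycle. By (F1), we reach a contradiction once we find sectional paths $X\pa Y$ and $Y\pa X$ in $\Ga$, the first of length greater than $d$.

Assume that $\Ga$ contains a periodic $\tau$-orbit $O$, of period $p$. Let $F$ be the set of starting points of the sectional paths in $\Ga$ ending in $O$. Then $\tau F\subseteq F$. If $F$ were finite, then $\tau$ would permute it, and Lemma \ref{paths}(2) would give $\Ga=F$. So $F$ is infinite, and by local finiteness, these paths are of unbounded length. Truncating one of them, we get a sectional path $X\pa Y$ with $Y\in O$, whose length $m>d$ is a multiple of $p$. Lemma \ref{paths}(3) gives a sectional path $Y=\tau^mY\pa X$.

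Assume now that no module in $\Ga$ is $\tau$-periodic. Choose a path
$$X_0\to X_1\to\cdots\to X_m=\tau^rX_0\qquad(m\ge1,\ r\ge0)$$
in $\Ga$ with $m$ minimal; an oriented cycle is a path of this form. Prolong it indefinitely by $X_{i+m}=\tau^rX_i$. Suppose that $X_i=\tau X_{i+2}$ for some $i$. If $m\le2$, then $X_i$ is $\tau$-periodic. If $m>2$, then the subpath $X_{i+2}\pa X_{i+m}=\tau^{r+1}X_{i+2}$ contradicts the minimality of $m$. So the prolonged path is sectional. For every $t\ge0$, we thus have a sectional path $X_0\pa\tau^{rt}X_0$ of length $mt$, and by Lemma \ref{paths}(3), a sectional path $\tau^{(m+r)t}X_0\pa X_0$. Take $t=(m+r)(d+1)$ in the first and $t=r(d+1)$ in the second.
\end{proof}

The following lemma is a form of \cite[(3.3)]{Liu1}, for which we include a proof.

\begin{Lemma}\label{section}
If $\Ga$ is acyclic, then it has full subquivers $\Sa$ and $\Oa$, with $\Oa$ the disjoint union of the $\tau^i\Sa$, $i\ge0$, such that for every $a\ge0$, the subquiver $\tau^a\Sa$ is a section of $\Ga$ whose set of predecessors in $\GaA$ is $\tau^a\Oa$.
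\end{Lemma}

\begin{proof}
Only finitely many modules in $\Ga$ are injective or are immediate successors of a projective module. By Lemma \ref{paths}(1), some $X\in\Ga$ has a non-trivial path in $\Ga$ to each of them. Let $\Oa$ be the set of predecessors of $X$ in $\Ga$. Then $\tau\Oa\subseteq\Oa$, and since $\Ga$ is acyclic, $\Oa$ contains none of those modules.

Consider an arrow $Y\to Z$ in $\GaA$ with $Z\in\Oa$. Then $Y$ is not projective, so there is an arrow $\tau Y\to\tau Z$ with $\tau Z\in\Oa$. Repeating this, we see that $Y$ is left stable, whence $Y\in\Oa$. Thus $\Oa$ is predecessor-closed in $\GaA$. By induction, so is each $\tau^a\Oa$: in an arrow $Y\to\tau^aZ$ with $Z\in\Oa$ and $a\ge1$, the module $Y$ is not injective, and we get an arrow $\tau^-Y\to\tau^{a-1}Z$.

No module $Y$ lies in all the $\tau^a\Oa$, for otherwise Lemma \ref{paths}(1) would give an oriented cycle $Y\pa\tau^aX\pa Y$. Put $\Sa=\Oa\setminus\tau\Oa$. Then $\tau^a\Oa$ is the disjoint union of the $\tau^i\Sa$ with $i\ge a$, and hence it is the set of predecessors of $\tau^a\Sa$. As $\Oa$ meets every $\tau$-orbit of $\Ga$ by Lemma \ref{paths}(1), $\tau^a\Sa$ meets each of them exactly once. Finally, a path from $\tau^a\Sa$ to $\tau^a\Oa$ stays in $\tau^a\Oa$ and avoids $\tau^{a+1}\Oa$, so it lies in $\tau^a\Sa$. Therefore $\tau^a\Sa$ is convex, and it is connected because each of its modules has a path to $\tau^aX$.
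\end{proof}

\section{Components with bounded short cycles}

We turn to the proof of the theorem. Up to (\ref{rigid}), $\Ga$ is an infinite left stable component of $\GaA$ with bounded short cycles. It is acyclic by Proposition \ref{acyclic}, and we fix $\Sa$ and $\Oa$ as in Lemma \ref{section}. First, $\Oa$ has neither short cycles nor short chains. The step from the former to the latter is due to Reiten, Skowro\'nski and Smal\o; see \cite{RSS}.

\begin{Lemma}\label{short}
Let $M,N\in\Oa$ with $\Hom_A(N,M)\ne0$. Then
\begin{enumerate}[$(1)$]
\item $\rad(M,N)=0$;
\item $\Hom_A(M,\tau N)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Otherwise $M$ lies on a short cycle in $\Ga$. Its maps have finite depth, so by (F2), $M$ lies on an oriented cycle in $\GaA$. This is impossible, since $\Oa$ is predecessor-closed and acyclic.

(2) Let $f:M\to\tau N$ and $g:N\to M$ be non-zero. The almost split sequence ending at $N$ provides irreducible maps $u:\tau N\to E$ and $v:E\to N$ with $E\in\Oa$ and $uf\ne0$. If $v$ is a monomorphism, then the non-zero maps $vuf$ and $g$ contradict (1). Otherwise $v$ is an epimorphism, and $uf$ and $gv$ contradict (1).
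\end{proof}

Here is the key step. The words \emph{almost all} mean all but finitely many.

\begin{Lemma}\label{key}
If $\,\cdots\to X_2\to X_1\to X_0$ is an infinite sectional path in $\Oa$ and $k\ge0$, then $\Hom_A(\tau^kX_0,X_j)=0$ for almost all $j$.
\end{Lemma}

\begin{proof}
The $X_j$ are pairwise distinct, because $\Ga$ is acyclic. We use induction on $k$, for all such paths at once. The case $k=0$ follows from (F1) and Lemma \ref{short}(1). Let $k\ge1$, and write $M_i=\tau^kX_i$. Applying the induction hypothesis to the tail ending at $X_i$ and to its translate, we obtain, for each $i$,
$$\Hom_A(\tau^{k-1}X_i,X_j)=0\quad\mbox{and}\quad\Hom_A(M_i,\tau X_j)=0\quad\mbox{for almost all }j.\eqno(*)$$

Suppose that the set $J=\{j\mid\Hom_A(M_0,X_j)\ne0\}$ is infinite. The module $M_i$ is a direct summand of the middle term of the almost split sequence
$$0\to M_{i+1}\to E\to\tau^{k-1}X_{i+1}\to0.$$
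By the first part of $(*)$, if $j$ is large and $\Hom_A(M_i,X_j)\ne0$, then $\Hom_A(M_{i+1},X_j)\ne0$. Hence, for each $i$, we have $\rad(M_i,X_j)\ne0$ for almost all $j\in J$, and for these $j$, Lemma \ref{short}(1) gives $\Hom_A(X_j,M_i)=0$. With the second part of $(*)$, this shows, for each $i$, that
$$\chi(X_j,M_i)=0\quad\mbox{for almost all }j\in J.$$

The subgroup of $K_0(A)$ generated by the classes of the $M_i$ is generated by finitely many of them. By (F4), there is therefore a single $j\in J$, with $j\ge k$, such that $\chi(X_j,M_i)=0$ for \emph{all} $i$. Take $i=j-k+1$. Lemma \ref{paths}(3), applied to the sectional path $\tau X_j\pa\tau X_i$ of length $k-1$, gives a sectional path $M_i\pa\tau X_j$. So $\Hom_A(M_i,\tau X_j)\ne0$ by (F1), and then $\Hom_A(X_j,M_i)=0$ by Lemma \ref{short}(2). Thus $\chi(X_j,M_i)<0$, a contradiction.
\end{proof}

\begin{Lemma}\label{radical}
If $Y\pa X$ is a sectional path in $\Oa$, then $\rad^\infty(\tau^kX,Y)=0$ for every $k\ge0$.
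\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being given again by (F1) and Lemma \ref{short}(1). Let $k\ge1$, and suppose that $X_m\to\cdots\to X_0$ is a sectional path in $\Oa$ with $\rad^\infty(\tau^kX_0,X_m)\ne0$. By (F3), there is an arrow $X_{m+1}\to X_m$, necessarily in $\Oa$, with $\rad^\infty(\tau^kX_0,X_{m+1})\ne0$. If $m\ge1$, then the induction hypothesis for the path $\tau X_{m-1}\pa\tau X_0$ says that $\rad^\infty(\tau^kX_0,\tau X_{m-1})=0$, so $X_{m+1}\ne\tau X_{m-1}$. Hence the extended path is sectional. Repeating this step produces an infinite sectional path which violates Lemma \ref{key}.
\end{proof}

We can now choose the section. Its size will be bounded by the rank of $K_0(A)$, as in Skowro\'nski's lemma \cite[Lemma 2]{Sko2}.

\begin{Prop}\label{rigid}
The section $\Sa$ is finite, and for all large $a$, we have $\Hom_A(X,\tau Y)=0$ for all $X,Y\in\tau^a\Sa$.
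\end{Prop}

\begin{proof}
Fix $M,N\in\Sa$. We claim that, for all large $a$,
$$\rad^\infty(\tau^aM,\tau^aN)=0\quad\mbox{and}\quad\Hom_A(\tau^aM,\tau^{a+1}N)=0.$$
Lemma \ref{paths}(2) gives a sectional path $\tau^bN\pa\tau^cM$ with $b,c\ge0$, and $k=b-c\ge0$ by Lemma \ref{section}. For $a\ge b$, we thus have a sectional path $\tau^aN\pa\tau^{a-k}M$ in $\Oa$, and the first equality follows from Lemma \ref{radical}. If $k=0$, then the second follows from (F1) and Lemma \ref{short}(2). If $k\ge1$, then Lemma \ref{radical}, applied to the path $\tau^{a+1}N\pa\tau^{a+1-k}M$ and the integer $k-1$, gives $\rad^\infty(\tau^aM,\tau^{a+1}N)=0$. By Lemma \ref{section}, there is no path $\tau^aM\pa\tau^{a+1}N$, so (F2) completes the proof of the claim.

Take $s$ distinct modules in $\Sa$, and an integer $a$ for which the claim holds for all pairs of them. Since $\Oa$ is acyclic and predecessor-closed, their images under $\tau^a$ can be numbered $Y_1,\ldots,Y_s$ so that there is no path $Y_i\pa Y_j$ with $i>j$. By the claim, $\chi(Y_i,Y_j)=\ell\Hom_A(Y_i,Y_j)$. This number is positive for $i=j$, and it is zero for $i>j$ by the claim and (F2). Hence the classes of the $Y_j$ are linearly independent in $K_0(A)$, and $s$ is at most the rank of $K_0(A)$. So $\Sa$ is finite, and every large $a$ serves for all pairs $M,N\in\Sa$.
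\end{proof}

We arrive at the theorem of Liu and Xu \cite[(3.4)]{LX}. The proof of its first statement is a variant of the argument for the Liu-Skowro\'nski criterion; compare \cite{Liu3,Liu5,Sko1}.

\begin{Theo}\label{main}
Let $A$ be an artin algebra. Every infinite left $($respectively, right$)$ stable component $\Ga$ of $\GaA$ with bounded short cycles has a finite section $\Da$ with the following properties.
\begin{enumerate}[$(1)$]
\item The algebra $B=A/\ann(\Da)$ is tilted, and $\Da$ is a slice of $\Ga_B$.
\item The full subquiver of $\GaA$ formed by the predecessors $($respectively, successors$)$ of $\Da$ is a predecessor-closed $($respectively, successor-closed$\,)$ subquiver of $\Ga_B$.
\end{enumerate}
\end{Theo}

\begin{proof}
By duality, we may take $\Ga$ to be left stable. Let $\Da=\tau^a\Sa$, with $a$ as in Proposition \ref{rigid}, and let $T$ be the direct sum of its modules. Thus $\Da$ is a finite section, its set of predecessors is $\tau^a\Oa$, and $\Hom_A(T,\tau T)=0$.

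(2) A module $Y\in\tau^i\Da$, with $i\ge0$, has finitely many successors in $\tau^a\Oa$, since they lie in $\Da\cup\cdots\cup\tau^i\Da$. If $i>0$, then the almost split sequence starting at $Y$ embeds it in a direct sum of proper successors of $Y$ in $\tau^a\Oa$. By induction on the number of these successors, every module in $\tau^a\Oa$ is annihilated by $\ann(\Da)$. So the almost split sequences ending in $\tau^a\Oa$ lie in $\mmod B$, where they remain almost split. This proves (2), and shows that $\tau_BT=\tau T$.

(1) For $Y\in\Da$, let $0\to\tau Y\to E_Y\to Y\to0$ be the almost split sequence. By Lemma \ref{section}, $E_Y\in\add(T\oplus\tau T)$. As $T$ is faithful over $B$, (T1) gives an exact sequence $0\to B\to U\to T'\to0$ with $T'\in\add T$ and $T\oplus U$ tilting. Let $Z$ be an indecomposable summand of $U$. Since $\Ext^1_B(T,Z)=0$, we have $\Hom_B(Z,\tau T)=0$. On the other hand, $\Hom_B(Z,T)\ne0$: either $Z$ maps non-trivially to $T'$, or it embeds in $B$, which embeds in a power of $T$. As $\Da$ is finite and acyclic, some $Y\in\Da$ satisfies $\Hom_B(Z,Y)\ne0$, while $\Hom_B(Z,Y')=0$ for all arrows $Y'\to Y$ in $\Da$. Then $\Hom_B(Z,E_Y)=0$, so a non-zero map $Z\to Y$ is an isomorphism. Hence $U\in\add T$, and $T$ is a tilting $B$-module.

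For each $Y\in\Da$, since $\Hom_B(T,\tau Y)=0$, the radical of the indecomposable projective $\End_B(T)$-module $\Hom_B(T,Y)$ is isomorphic to $\Hom_B(T,E_Y)$. The latter is projective, because $E_Y\in\add(T\oplus\tau T)$ and $\Hom_B(T,\tau T)=0$. So $\End_B(T)$ is hereditary, and (T2) gives (1).
\end{proof}

We close with the application \cite[(3.8)]{LX}. Like Liu and Xu, we quote two more classical facts for it. A module in a component containing a slice lies on no cycle of non-zero radical maps between indecomposable modules; see \cite[(4.2)]{Rin}. An artin algebra without such cycles is representation-finite; see \cite[(2.4)]{Rin} and \cite{HL}. Passing to a minimal quotient spares us the classification of the components of tilted algebras used in \cite{LX}.

\begin{Theo}\label{finite}
An artin algebra $A$ is representation-finite if and only if $\GaA$ has bounded short cycles.
\end{Theo}

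\begin{proof}
If $A$ is representation-finite, then the radical of $\mmod A$ is nilpotent; see \cite[(V.7)]{ARS}. This gives the bound. Conversely, suppose that $\GaA$ has bounded short cycles and that $A$ is representation-infinite. The depth of a map over a quotient of $A$ is at most its depth over $A$. As $A$ is noetherian, we may therefore assume that all its proper quotients are representation-finite. Then $A$ is connected, so every connected component $\mathcal C$ of $\GaA$ is infinite; see \cite[(VI.1.4)]{ARS}.

Such a $\mathcal C$ contains an infinite semi-stable component. Indeed, if some $X\in\mathcal C$ is left stable and not $\tau$-periodic, then for large $i$ the $\tau^iX$ have no projective immediate predecessor. Their immediate predecessors are then left stable, so these $\tau^iX$ lie in one left stable component. The right stable case is dual. In the remaining case, all $\tau$-orbits in $\mathcal C$ are finite, and almost all modules in $\mathcal C$ are $\tau$-periodic. By local finiteness, deleting the others leaves an infinite connected piece.

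Theorem \ref{main} now gives $\Da\subseteq\mathcal C$ which is a slice of a quotient $B$ of $A$. Since $\Da$ has infinitely many predecessors or successors in $\Ga_B$, we must have $B=A$. Thus every component of $\GaA$ contains a slice. By the two facts just quoted, $A$ is representation-finite, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc M. Auslander and I. Reiten}, ``Modules determined by their composition factors,'' Illinois J. Math. 29 (1985) 280--301.

\bibitem{ARS} {\sc M. Auslander, I. Reiten and S. O. Smal\o}, ``Representation Theory of Artin Algebras,'' Cambridge Studies in Advanced Mathematics 36 (Cambridge University Press, Cambridge, 1995).

\bibitem{BaS} {\sc R. Bautista and S. O. Smal\o}, ``Nonexistent cycles,'' Comm. Algebra 11 (1983) 1755--1767.

\bibitem{Bon} {\sc K. Bongartz}, ``Tilted algebras,'' Lecture Notes in Math. 903 (Springer, Berlin, 1981) 26--38.

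\bibitem{HL} {\sc D. Happel and S. Liu}, ``Module categories without short cycles are of finite type,'' Proc. Amer. Math. Soc. 120 (1994) 371--375.

\bibitem{HPR} {\sc D. Happel, U. Preiser and C. M. Ringel}, ``Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules,'' Lecture Notes in Math. 832 (Springer, Berlin, 1980) 280--294.

\bibitem{IgT} {\sc K. Igusa and G. Todorov}, ``A characterization of finite Auslander-Reiten quivers,'' J. Algebra 89 (1984) 148--177.

\bibitem{Liu0} {\sc S. Liu}, ``Semi-stable components of an Auslander-Reiten quiver,'' J. London Math. Soc. 47 (1993) 405--416.

\bibitem{Liu3} {\sc S. Liu}, ``Tilted algebras and generalized standard Auslander-Reiten components,'' Arch. Math. 61 (1993) 12--19.

\bibitem{Liu1} {\sc S. Liu}, ``Shapes of connected components of the Auslander-Reiten quivers of artin algebras,'' Canad. Math. Soc. Conf. Proc. 19 (1995) 109--137.

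\bibitem{Liu4} {\sc S. Liu}, ``On short cycles in a module category,'' J. London Math. Soc. 51 (1995) 62--74.

\bibitem{Liu5} {\sc S. Liu}, ``Another characterization of tilted algebras,'' Arch. Math. 104 (2015) 111--123; arXiv:1409.2054.

\bibitem{LX} {\sc S. Liu and J. Xu}, ``Auslander-Reiten components with bounded short cycles,'' arXiv:1701.02794 (2017).

\bibitem{RSS} {\sc I. Reiten, A. Skowro\'nski and S. O. Smal\o}, ``Short chains and short cycles of modules,'' Proc. Amer. Math. Soc. 117 (1993) 343--354.

\bibitem{Rin} {\sc C. M. Ringel}, ``Tame Algebras and Integral Quadratic Forms,'' Lecture Notes in Math. 1099 (Springer, Berlin, 1984).

\bibitem{Sko1} {\sc A. Skowro\'nski}, ``Generalized standard Auslander-Reiten components without oriented cycles,'' Osaka J. Math. 30 (1993) 515--527.

\bibitem{Sko2} {\sc A. Skowro\'nski}, ``Regular Auslander-Reiten components containing directing modules,'' Proc. Amer. Math. Soc. 120 (1994) 19--26.

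\end{thebibliography}

\end{document}
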